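\documentclass{article}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\KSh}{KSh}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tow}{tow}

\title{The chromatic number of Kneser-shift graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an integer $p\ge 2$, the vertices of the \emph{Kneser-shift graph} $\KSh_p(n,k)$ are the ordered $(p-1)$-tuples of pairwise disjoint $k$-subsets of $[n]$, and $(A_1,\dots,A_{p-1})$ is adjacent to $(A_2,\dots,A_p)$ whenever $A_1,\dots,A_p$ are pairwise disjoint. These graphs generalize both Kneser graphs and shift graphs. P\'alv\"olgyi proved that when $p$ is prime, $\chi(\KSh_p(n,k))$ tends to infinity with $n-pk$, and he asked whether primality is necessary. We show that it is not. For every $p\ge 3$ the chromatic number is asymptotic to the $(p-2)$-fold iterated logarithm of $n-pk$, uniformly in $k$. More generally, we find monochromatic tight paths of any length in every set family of large colorability defect. The main tool is a Borsuk--Ulam-type theorem that is valid for any number of parts. We also apply it to obtain an Erd\H{o}s--Szekeres theorem for disjoint sets and a Ramsey theorem for cyclic orbits.
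\end{abstract}

\section{Introduction}

\subsection{P\'alv\"olgyi's question and main results}

All of $n,k,r,p,s,t$ denote positive integers. We write $[n]=\{1,\dots,n\}$, and $\binom{[n]}{k}$ for the family of $k$-subsets of $[n]$. The symbol $\log$ stands for the logarithm to base $2$, and $\log^{(j)}$ for its $j$-fold iterate. The tower function is given by $\tow_0(x)=x$ and $\tow_{j+1}(x)=2^{\tow_j(x)}$.

The \emph{Kneser graph} $\KG(n,k)$ has vertex set $\binom{[n]}{k}$, with disjoint sets adjacent. By a theorem of Lov\'asz \cite{Lovasz}, its chromatic number is $n-2k+2$ when $n\ge 2k$. Alon, Frankl and Lov\'asz \cite{AFL} extended this to $p$ sets: if $n\ge pk+(r-1)(p-1)$, then every $r$-coloring of $\binom{[n]}{k}$ has $p$ pairwise disjoint sets of one color. In both theorems the required \emph{surplus} $n-pk$ does not depend on $k$.

The \emph{shift graph} of Erd\H{o}s and Hajnal \cite{EH} has the increasing $(p-1)$-tuples from $[n]$ as vertices, and it joins $(a_1,\dots,a_{p-1})$ to $(a_2,\dots,a_p)$ whenever $a_1<\dots<a_p$. Its chromatic number grows like $\log^{(p-2)}n$.

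In his work on Euclidean Ramsey theory, P\'alv\"olgyi \cite{Pal} combined the two constructions. For $p\ge 2$, the vertices of the \emph{Kneser-shift graph} $\KSh_p(n,k)$ are the ordered $(p-1)$-tuples of pairwise disjoint members of $\binom{[n]}{k}$. Any pairwise disjoint $A_1,\dots,A_p\in\binom{[n]}{k}$ give an edge between $(A_1,\dots,A_{p-1})$ and $(A_2,\dots,A_p)$. Thus $\KSh_2(n,k)=\KG(n,k)$, and $\KSh_p(n,1)$ contains the shift graph.

\begin{theorem}[P\'alv\"olgyi \cite{Pal}]
\label{thm:pal}
For every prime $p$ and every $r$ there is a constant $C(p,r)$ such that $\chi(\KSh_p(n,k))>r$ whenever $n-pk\ge C(p,r)$.
\end{theorem}

He also gave upper and lower bounds on the least such constant, of the same tower height, and left the following question open.

\begin{question}[P\'alv\"olgyi \cite{Pal}]
\label{q:main}
Is the primality of $p$ necessary in Theorem \ref{thm:pal}?
\end{question}

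The proof of Theorem \ref{thm:pal} uses Ziegler's $\Z_p$-Tucker lemma \cite{Ziegler}. Equivariant obstructions of this kind vanish when $p$ is not a prime power \cite{Ozaydin}. Alon, Frankl and Lov\'asz pass from prime to composite $p$ by a product argument, but that argument relies on each color being attached to a single set. In a Kneser-shift graph the color depends on all but one of the $p$ sets.

We answer Question \ref{q:main} by proving the theorem for all $p$.

\begin{theorem}
\label{thm:main}
Let $p\ge 2$ and $n-pk\ge (2p-1)\tow_{p-2}(r)$. Then
$$\chi(\KSh_p(n,k))>r.$$
\end{theorem}

This bound is strong enough to determine the chromatic number asymptotically.

\begin{theorem}
\label{thm:asymptotic}
Fix $p\ge 3$ and put $x=\log^{(p-2)}(n-pk)$. As $n-pk\to\infty$,
$$\chi(\KSh_p(n,k))=x+O(\log x),$$
where the implied constant depends only on $p$.
\end{theorem}

\subsection{Monochromatic paths and sequences of partial partitions}

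Theorem \ref{thm:main} is a special case of a result on longer paths and general families. Let $\cF$ be a family of nonempty subsets of $[n]$. Its \emph{$s$-colorability defect} $\cd^s(\cF)$ is the minimum of $|[n]\setminus(S_1\cup\dots\cup S_s)|$ over all pairwise disjoint $S_1,\dots,S_s\subseteq[n]$ none of which contains a member of $\cF$. For example,
\begin{equation}
\label{eq:defect}
\cd^s\left(\binom{[n]}{k}\right)=\max\{0,\;n-s(k-1)\}.
\end{equation}
Dol'nikov \cite{Dolnikov}, for $s=2$, and K\v{r}\'{\i}\v{z} \cite{Kriz} proved that if $\cd^s(\cF)>r(s-1)$, then every $r$-coloring of $\cF$ has $s$ pairwise disjoint members of one color.

A \emph{$t$-tuple coloring} of $\cF$ assigns a color to each ordered $t$-tuple of pairwise disjoint members of $\cF$. For $s>t$, a \emph{monochromatic $s$-path} is a sequence $A_1,\dots,A_s$ of pairwise disjoint members of $\cF$ such that the $s-t+1$ tuples $(A_i,\dots,A_{i+t-1})$ all have the same color. So the proper colorings of $\KSh_p(n,k)$ are exactly the $(p-1)$-tuple colorings of $\binom{[n]}{k}$ with no monochromatic $p$-path.

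Let $Q_0(r,\ell)$ be the poset formed by $r$ mutually incomparable chains with $\ell$ elements each. Let $Q_{j+1}(r,\ell)$ be the poset of all down-sets of $Q_j(r,\ell)$, including the empty one, ordered by inclusion. We write $q_j(r,\ell)$ for the size of $Q_j(r,\ell)$, and $w_j(r,\ell)$ for the size of its largest antichain. Moshkovitz and Shapira \cite{MS}, and Milans, Stolee and West \cite{MSW}, showed that $q_{t-1}(r,s-t)+1$ is the $r$-color ordered Ramsey number of the monotone $t$-uniform tight path on $s$ vertices. The same quantity governs paths of disjoint sets.

\begin{theorem}
\label{thm:paths}
Let $s>t\ge 1$, and let $\cF$ be a family of nonempty subsets of $[n]$ with
$$\cd^s(\cF)>(2s-1)\,q_{t-1}(r,s-t).$$
Then every $t$-tuple coloring of $\cF$ with $r$ colors has a monochromatic $s$-path.
\end{theorem}

A standard type of construction gives a bound in the other direction.

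\begin{proposition}
\label{prop:coloring}
Let $s>t\ge 1$ and $n-sk<w_{t-1}(r,s-t)$. Then $\binom{[n]}{k}$ has a $t$-tuple coloring with $r+4$ colors and no monochromatic $s$-path.
\end{proposition}

We now state the topological result behind Theorem \ref{thm:paths}. Let $\cX_s$ be the set of ordered $s$-tuples of pairwise disjoint, possibly empty, subsets of $[n]$, ordered by coordinatewise inclusion. We call its elements \emph{partial partitions}. The \emph{blanks} of a partial partition are the elements of $[n]$ that lie in none of its parts.

\begin{theorem}
\label{thm:sliding}
Let $s\ge 2$, let $Y$ be a nonempty finite set, and let $\varepsilon>0$. For every order-preserving map $\varphi:\cX_s\to 2^Y$ there is a periodic sequence $(S_u)_{u\in\Z}$ of subsets of $[n]$ with the following properties.
\begin{enumerate}
\item[\rm(i)] For every $u$, the tuple $X_u=(S_u,\dots,S_{u+s-1})$ belongs to $\cX_s$.
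\item[\rm(ii)] The set $\varphi(X_u)$ does not depend on $u$.
\item[\rm(iii)] Over one period, the average number of blanks of $X_u$ is less than $(2s-1)|Y|+\varepsilon$.
\end{enumerate}
\end{theorem}

The period will be a prime $N$ much larger than $n$, and the group $\Z_N$ will act by translating the sequence. Property (ii) amounts to $(N-1)|Y|$ equations. We construct a configuration space in which each dimension costs at most $2s-1$ blanks in a whole period. The factor $N$ then cancels when we average, and the arithmetic of $s$ plays no role.

Several ingredients have precedents. Sabok \cite{Sabok}, building on Farah and Solecki \cite{FS}, used an auxiliary prime to bound chromatic numbers of graphs on $\Z^n$. Frick and Sober\'on \cite{FrSo} proposed to approach the topological Tverberg problem by arranging faces around a long cycle of prime length and requiring only nearby faces to be disjoint. We use that idea, but no result from their preprint. Our tiling of the line by weighted markers resembles the Voronoi tilings used in mean dimension theory \cite{GLT}. Finally, the iterated down-sets in Section \ref{sec:reduction} adapt P\'alv\"olgyi's history construction \cite{Pal} and the arguments of \cite{MSW,MS,PR}.

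\subsection{Paper organization}

Section \ref{sec:sliding} contains the proof of Theorem \ref{thm:sliding}. In Section \ref{sec:reduction} we turn a coloring with no monochromatic path into an order-preserving map to which that theorem applies. Section \ref{sec:main} completes the proofs of Theorems \ref{thm:paths} and \ref{thm:main}, and Section \ref{sec:asymptotic} proves Proposition \ref{prop:coloring} and Theorem \ref{thm:asymptotic}. Two further applications are given in Section \ref{sec:applications}.

\section{Proof of Theorem \ref{thm:sliding}}
\label{sec:sliding}

The following form of Dold's theorem is the only equivariant topology that we need.

\begin{theorem}[Dold \cite{Dold}; see also \cite{Matousek}]
\label{thm:dold}
Let $D\ge 1$. Suppose that a nontrivial finite group acts freely on a $(D-1)$-connected finite cell complex $K$ and on the sphere $\mathbb{S}^{D-1}$. Then there is no continuous equivariant map $K\to\mathbb{S}^{D-1}$.
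\end{theorem}

Fix $s\ge 2$ and a prime $N$. We first describe, for a single element of $[n]$, the indices $u$ at which it will belong to $S_u$.

Let $\Delta$ be the set of $N$-periodic functions $\mu:\Z\to[0,1]$ with $\mu(0)+\dots+\mu(N-1)=1$. This is an $(N-1)$-dimensional simplex. Let $m(\mu)$ be the number of $a\in\{0,\dots,N-1\}$ with $\mu(a)>0$. Define the translation $\sigma:\Delta\to\Delta$ by $(\sigma\mu)(a)=\mu(a+1)$.

For $\mu\in\Delta$, $a\in\Z$ and $x\in\R$, put
$$g^\mu_a(x)=\mu(a)\,e^{-(x-a)^2}.$$
We say that $a$ \emph{leads at $x$} if $g^\mu_a(x)>g^\mu_b(x)$ for every integer $b\ne a$. At most one integer leads at any point. Define
$$V(\mu)=\bigl\{u\in\Z:\text{ some }a\equiv u\!\!\pmod s\text{ leads at every point of }[u,u+s-1]\bigr\}.$$
Thus on a long interval with a single leader $a$, the set $V(\mu)$ follows the residue class of $a$ modulo $s$.

\begin{lemma}
\label{lem:basic}
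The sets $V(\mu)$ have the following properties.
\begin{enumerate}
\item[\rm(a)] $V(\sigma\mu)=V(\mu)-1$. In particular, $V(\mu)$ is $N$-periodic.
\item[\rm(b)] Distinct elements of $V(\mu)$ differ by at least $s$.
\item[\rm(c)] For every $u\in\Z$, the set $\{\mu\in\Delta:u\in V(\mu)\}$ is open in $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $g^{\sigma\mu}_a(x)=g^\mu_{a+1}(x+1)$. Hence $a$ leads at $x$ for $\sigma\mu$ exactly when $a+1$ leads at $x+1$ for $\mu$. Since $a\equiv u$ is equivalent to $a+1\equiv u+1$, we get $V(\sigma\mu)=V(\mu)-1$. Periodicity follows because $\sigma^N$ is the identity. This proves (a).

For (b), suppose that $u,u'\in V(\mu)$ and $u<u'\le u+s-1$. The point $u'$ lies in both $[u,u+s-1]$ and $[u',u'+s-1]$. Its leader is therefore congruent to both $u$ and $u'$ modulo $s$, which is impossible.

For (c), suppose that $a$ leads for $\mu$ on the whole of $J=[u,u+s-1]$. Then $\mu(a)>0$, so there is $\delta>0$ such that $g^{\mu'}_a>\delta$ on $J$ for all $\mu'$ near $\mu$. For all but finitely many $b$ we have $e^{-(x-b)^2}<\delta$ on $J$, and then $g^{\mu'}_b<\delta$ on $J$ for every $\mu'\in\Delta$. For each remaining $b\neq a$, the strict inequality $g^\mu_a>g^\mu_b$ on the compact interval $J$ survives a small change of $\mu$. So $a$ leads on $J$ for all $\mu'$ near $\mu$.
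\end{proof}

The next lemma is the main estimate. Its bound depends on $m(\mu)$ but not on $N$.

\begin{lemma}
\label{lem:gaps}
For every $\mu\in\Delta$, at most $(2s-1)\,m(\mu)$ integers $u\in\{0,\dots,N-1\}$ satisfy
$$V(\mu)\cap[u,u+s-1]=\emptyset.$$
\end{lemma}

\begin{proof}
For $a$ in the support of $\mu$, write $g^\mu_a(x)=e^{L_a(x)-x^2}$, where
$$L_a(x)=2ax-a^2+\ln\mu(a).$$
The functions $L_a$ are affine and have distinct slopes. Every real $x$ is within distance $N$ of an integer $a$ with $\mu(a)\ge 1/N$, and this $a$ satisfies $g^\mu_a(x)\ge e^{-N^2}/N$. On the other hand, $g^\mu_b(x)\le e^{-(x-b)^2}$ for every $b$. It follows that $\max_a L_a(x)$ exists, and that on any bounded interval it is attained by only finitely many $a$.

Hence $\max_a L_a$ is a convex piecewise affine function with finitely many breakpoints in each bounded interval. A single integer leads on any interval that contains no breakpoint. When $x$ increases past a breakpoint, the slope increases, so the leader strictly increases.

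If $a$ leads at $x$, then $a+N$ leads at $x+N$. Therefore the set of breakpoints is $N$-periodic. Moreover, while $x$ moves through one period, the leader increases from some $a$ to $a+N$ through elements of the support of $\mu$. So each period contains at most $m(\mu)$ breakpoints.

Suppose that $[u,u+2s-2]$ contains no breakpoint, and let $a$ be its leader. Choose the integer $v\in[u,u+s-1]$ with $v\equiv a\pmod s$. Then $[v,v+s-1]\subseteq[u,u+2s-2]$, so $v\in V(\mu)$. Thus $V(\mu)$ can miss $[u,u+s-1]$ only when $[u,u+2s-2]$ contains a breakpoint. A given breakpoint lies in $[u,u+2s-2]$ for at most $2s-1$ integers $u$. Counting modulo $N$ gives the bound.
\end{proof}

Next we give each element of $[n]$ its own copy of $\Delta$. For $D\ge 1$ let
$$\Omega_D=\Bigl\{\mu=(\mu_1,\dots,\mu_n)\in\Delta^n:\ \sum_{i=1}^n\bigl(m(\mu_i)-1\bigr)\le D\Bigr\}.$$
A point $\mu$ lies in the relative interior of a face of the polytope $\Delta^n$ of dimension $\sum_i(m(\mu_i)-1)$. So $\Omega_D$ is the $D$-skeleton of $\Delta^n$. The group $\Z_N$ acts on it by applying $\sigma$ in every coordinate.

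\begin{lemma}
\label{lem:coincidence}
Let $Y$ be a nonempty finite set and let $D=(N-1)|Y|$. Suppose that continuous functions $f_{u,y}:\Omega_D\to\R$, for $u\in\Z_N$ and $y\in Y$, satisfy $f_{u,y}(\sigma\mu)=f_{u+1,y}(\mu)$. Then there is $\mu\in\Omega_D$ such that, for every $y$, the value $f_{u,y}(\mu)$ does not depend on $u$.
\end{lemma}

\begin{proof}
The only fixed point of $\sigma$ in $\Delta^n$ is the barycenter, at which every $\mu_i$ is constant. If $D\ge n(N-1)$, this point belongs to $\Omega_D$ and has the required property.

Assume that $D<n(N-1)$. Then $\Omega_D$ avoids the barycenter, and since $N$ is prime, the action on $\Omega_D$ is free. Being the $D$-skeleton of a contractible cell complex, $\Omega_D$ is $(D-1)$-connected. Let $W$ be the space of vectors in $\R^{\Z_N}$ with coordinate sum zero. Then $W^Y$ has dimension $D$, and cyclic shifts act freely on its unit sphere. The map
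$$\mu\longmapsto\Bigl(f_{u,y}(\mu)-\frac1N\sum_{v\in\Z_N}f_{v,y}(\mu)\Bigr)_{u,y}\in W^Y$$
is continuous and equivariant. If it had no zero, normalizing it would contradict Theorem \ref{thm:dold}. Any zero is a point as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sliding}]
Choose a prime $N>(2s-1)n/\varepsilon$, and put $D=(N-1)|Y|$. For $\mu\in\Omega_D$ and $u\in\Z$ define
$$S_u(\mu)=\{i\in[n]:u\in V(\mu_i)\},\qquad X_u(\mu)=\bigl(S_u(\mu),\dots,S_{u+s-1}(\mu)\bigr).$$
By Lemma \ref{lem:basic}(a), the sequence $S_u(\mu)$ is $N$-periodic and $S_u(\sigma\mu)=S_{u+1}(\mu)$. By Lemma \ref{lem:basic}(b), we have $X_u(\mu)\in\cX_s$. So (i) holds for every $\mu\in\Omega_D$.

We claim that (iii) also holds for every $\mu\in\Omega_D$. An element $i$ is a blank of $X_u(\mu)$ exactly when $V(\mu_i)$ misses $[u,u+s-1]$. By Lemma \ref{lem:gaps}, the average number of blanks is at most
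$$\frac{2s-1}{N}\sum_{i=1}^n m(\mu_i)\le\frac{(2s-1)(D+n)}{N}<(2s-1)|Y|+\varepsilon.$$

It remains to find $\mu$ satisfying (ii). For $u\in\Z_N$ and $y\in Y$ let
$$O_{u,y}=\{\mu\in\Omega_D:\ y\in\varphi(X_u(\mu))\}.$$
By Lemma \ref{lem:basic}(c), every $\mu'$ close enough to $\mu$ satisfies $X_u(\mu')\ge X_u(\mu)$. Since $\varphi$ is order-preserving, $O_{u,y}$ is open in $\Omega_D$.

Let $f_{u,y}(\mu)$ be the Euclidean distance in $\R^{nN}$ from $\mu$ to $\Omega_D\setminus O_{u,y}$. If this set is empty, let $f_{u,y}=1$. The function $f_{u,y}$ is continuous, and it is positive exactly on $O_{u,y}$. The map $\sigma$ is an isometry, and $\sigma\mu\in O_{u,y}$ if and only if $\mu\in O_{u+1,y}$. Hence $f_{u,y}(\sigma\mu)=f_{u+1,y}(\mu)$.

Take the point $\mu$ given by Lemma \ref{lem:coincidence}. Each $y\in Y$ belongs either to all of the sets $\varphi(X_u(\mu))$ or to none of them. This is (ii).
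\end{proof}

\section{A reduction lemma}
\label{sec:reduction}

Fix $s>t\ge 1$ and $r$, and abbreviate $Q_j=Q_j(r,s-t)$. We identify $Q_0$ with $[r]\times[s-t]$, where $(i,\lambda)\le(i',\lambda')$ means that $i=i'$ and $\lambda\le\lambda'$.

\begin{lemma}
\label{lem:reduction}
Let $\cF$ be a family of nonempty subsets of $[n]$, and let $c$ be a $t$-tuple coloring of $\cF$ with $r$ colors and no monochromatic $s$-path. Then there is an order-preserving map $\varphi:\cX_s\to 2^{Q_{t-1}}$ with the following property. If $(S_0,\dots,S_{s-1})$ and $(S_1,\dots,S_s)$ both belong to $\cX_s$, and $S_0$ contains a member of $\cF$, then
$$\varphi(S_0,\dots,S_{s-1})\not\subseteq\varphi(S_1,\dots,S_s).$$
\end{lemma}

\begin{proof}
Let $X\in\cX_s$. A sequence $(A_1,\dots,A_j)$ of members of $\cF$, with $0\le j\le s$, \emph{fits} $X$ if $A_v$ is contained in the $v$-th part of $X$ for each $v\le j$. The terms of such a sequence are pairwise disjoint. For every sequence of length $j\le t$ that fits $X$ we define an element
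$$h_X(A_1,\dots,A_j)\in Q_{t-j},$$
by downward induction on $j$.

For $j=t$, let $i=c(A_1,\dots,A_t)$. Let $\lambda$ be the largest integer in $[s-t]$ for which $(A_1,\dots,A_t)$ extends to a sequence $(A_1,\dots,A_{t+\lambda-1})$ that fits $X$ and whose $\lambda$ tuples of $t$ consecutive terms all have color $i$. The value $1$ always qualifies, so $\lambda$ exists. Put $h_X(A_1,\dots,A_t)=(i,\lambda)$.

For $j<t$, let $h_X(A_1,\dots,A_j)$ be the down-set of $Q_{t-j-1}$ generated by the elements $h_X(A_1,\dots,A_j,A)$, where $A$ ranges over the members of $\cF$ contained in part $j+1$ of $X$.

Let $\varphi(X)$ be the value of $h_X$ on the empty sequence. It is a down-set of $Q_{t-1}$. If $X\le X'$, then every sequence that fits $X$ also fits $X'$. Downward induction on $j$ gives $h_X(A_1,\dots,A_j)\le h_{X'}(A_1,\dots,A_j)$, so $\varphi$ is order-preserving.

Now let $X=(S_0,\dots,S_{s-1})$ and $X'=(S_1,\dots,S_s)$ belong to $\cX_s$.

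\noindent{\bf Claim.} Let $0\le j\le t$, and let $A_0,\dots,A_j\in\cF$ satisfy $A_v\subseteq S_v$ for all $v$. Then
$$h_X(A_0,\dots,A_{j-1})\not\le h_{X'}(A_1,\dots,A_j).$$

We prove the claim by downward induction on $j$.

\textbf{Case 1.} $j=t$. Write $h_X(A_0,\dots,A_{t-1})=(i,\lambda)$ and $h_{X'}(A_1,\dots,A_t)=(i',\lambda')$. If $i\ne i'$, these elements are incomparable, so assume that $i=i'$. Let $(A_1,\dots,A_{t+\lambda'-1})$ be an extension that fits $X'$ and witnesses $\lambda'$. Since $t+\lambda'-1\le s-1$, the sequence $(A_0,\dots,A_{t+\lambda'-1})$ fits $X$. All of its $\lambda'+1$ tuples of $t$ consecutive terms have color $i$. If $\lambda'=s-t$, it is a monochromatic $s$-path, contrary to our assumption. Hence $\lambda'+1\le s-t$, and the sequence shows that $\lambda\ge\lambda'+1$.

\textbf{Case 2.} $j<t$. By definition, $h_X(A_0,\dots,A_j)$ is an element of $h_X(A_0,\dots,A_{j-1})$. If the claim failed, it would also be an element of $h_{X'}(A_1,\dots,A_j)$. Then some member $A_{j+1}\subseteq S_{j+1}$ of $\cF$ would satisfy
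$$h_X(A_0,\dots,A_j)\le h_{X'}(A_1,\dots,A_{j+1}),$$
which contradicts the claim for $j+1$.

For $j=0$, the claim says that $\varphi(X)\not\subseteq\varphi(X')$ whenever $S_0$ contains some $A_0\in\cF$. This is the statement of the lemma.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:paths}}
\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
Suppose that some $t$-tuple coloring of $\cF$ with $r$ colors has no monochromatic $s$-path. Let $\varphi$ be the map from Lemma \ref{lem:reduction}. Apply Theorem \ref{thm:sliding} with $Y=Q_{t-1}(r,s-t)$ and $\varepsilon=1$ to obtain a sequence $(S_u)$.

We have $\varphi(X_u)=\varphi(X_{u+1})$ for every $u$. By Lemma \ref{lem:reduction}, no $S_u$ contains a member of $\cF$. Therefore every $X_u$ has at least $\cd^s(\cF)$ blanks. Property (iii) now gives
$$\cd^s(\cF)<(2s-1)\,q_{t-1}(r,s-t)+1.$$
Both sides are integers, so this contradicts the hypothesis.
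\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $q_0(r,1)=r$ and $q_{j+1}(r,1)\le 2^{q_j(r,1)}$, so $q_{p-2}(r,1)\le\tow_{p-2}(r)$. By (\ref{eq:defect}) and the hypothesis,
$$\cd^p\left(\binom{[n]}{k}\right)=n-pk+p>(2p-1)\,q_{p-2}(r,1).$$
Apply Theorem \ref{thm:paths} with $s=p$ and $t=p-1$. Every $r$-coloring of the vertices of $\KSh_p(n,k)$ has a monochromatic $p$-path, that is, a monochromatic edge.
\end{proof}

\section{Proof of Proposition \ref{prop:coloring} and Theorem \ref{thm:asymptotic}}
\label{sec:asymptotic}

The construction combines the usual coloring of a Kneser graph by least elements with the usual colorings of iterated arc graphs, as in \cite{PR}.

\begin{proof}[Proof of Proposition \ref{prop:coloring}]
Write $Q_j=Q_j(r,s-t)$ and $w=w_{t-1}(r,s-t)$. Let $x_1,\dots,x_w$ be an antichain in $Q_{t-1}$. Call $A\in\binom{[n]}{k}$ \emph{early} if $\min A\le w$, and \emph{late} otherwise. Since $n-w<sk$, there are no $s$ pairwise disjoint late sets.

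For $1\le j\le t$ and pairwise disjoint early sets $A_1,\dots,A_j$, we define $g(A_1,\dots,A_j)\in Q_{t-j}$ in such a way that
\begin{equation}
\label{eq:descent}
g(A_1,\dots,A_j)\not\le g(A_2,\dots,A_{j+1})
\end{equation}
for all pairwise disjoint early sets $A_1,\dots,A_{j+1}$. For $j=1$ put $g(A)=x_{\min A}$. Disjoint sets have distinct least elements, so (\ref{eq:descent}) holds. If (\ref{eq:descent}) holds for some $j<t$, choose
$$g(A_1,\dots,A_{j+1})\in g(A_1,\dots,A_j)\setminus g(A_2,\dots,A_{j+1}).$$
The down-set $g(A_2,\dots,A_{j+1})$ contains $g(A_2,\dots,A_{j+2})$ but not $g(A_1,\dots,A_{j+1})$. This gives (\ref{eq:descent}) for $j+1$.

Color a $t$-tuple of early sets by the chain of $Q_0$ that contains its $g$-value. This uses $r$ colors. Along a monochromatic $s$-path in one of these colors, (\ref{eq:descent}) would give $s-t+1$ strictly decreasing elements in a chain of size $s-t$. So there is no such path.

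For the tuples that contain a late set we use four new colors. The color records the type, early or late, of the first set, and the parity of the length of the initial run of sets of that type. Suppose that $(A_1,\dots,A_t)$ and $(A_2,\dots,A_{t+1})$ receive the same new color. Then $A_1$ and $A_2$ have the same type, so the initial run of $A_1,\dots,A_{t+1}$ has length $\rho\ge 2$. The initial runs of the two tuples have lengths $\min\{\rho,t\}$ and $\rho-1$. These have equal parity only if $\rho=t+1$, and in that case $A_1,\dots,A_{t+1}$ are all late. A monochromatic $s$-path in a new color would therefore consist of $s$ pairwise disjoint late sets, which do not exist.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymptotic}]
Put $M=n-pk=\tow_{p-2}(x)$ and $\chi=\chi(\KSh_p(n,k))$. We may assume that $x$ is large in terms of $p$.

By Theorem \ref{thm:main} with $r=\chi$, we have $M<(2p-1)\tow_{p-2}(\chi)$. Hence
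$$\chi>\log^{(p-2)}\frac{M}{2p-1}\ge x-\log(2p-1).$$

For the upper bound, let $r=\lceil x+\log x\rceil+3$ and $w_j=w_j(r,1)$. The down-sets generated by the $\lfloor w_j/2\rfloor$-element subsets of a largest antichain of $Q_j(r,1)$ are pairwise incomparable. Therefore
$$w_0=r,\qquad w_{j+1}\ge\binom{w_j}{\lfloor w_j/2\rfloor}\ge\frac{2^{w_j}}{w_j+1}.$$
We show by induction that $w_j\ge 2\tow_j(x)$ for all $j\ge 1$. Since $r+1\le 4x$, we have $w_1\ge 2^r/(4x)\ge 2\cdot 2^x$. Suppose that $w_j\ge 2T$, where $T=\tow_j(x)\ge 5$. The function $2^z/(z+1)$ is increasing for $z\ge 1$, and $2^T\ge 4T+2$. So
$$w_{j+1}\ge\frac{2^{2T}}{2T+1}\ge 2\cdot 2^T,$$
which completes the induction.

In particular $w_{p-2}>M$. Proposition \ref{prop:coloring}, with $s=p$ and $t=p-1$, gives
$$\chi\le r+4\le x+\log x+8.$$
\end{proof}

\section{Two further applications}
\label{sec:applications}

The first application is a version for disjoint sets of the monotone path theorem of Erd\H{o}s and Szekeres \cite{ES}. The sets may be ordered arbitrarily, and the surplus is again independent of $k$.

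\begin{corollary}
\label{cor:es}
Let $s>t\ge 2$ and $n\ge sk+(2s-1)\,q_{t-1}(2^{t-1}r,s-t)$. Let $\prec$ be a linear order on $\binom{[n]}{k}$, and color the unordered collections of $t$ pairwise disjoint $k$-sets with $r$ colors. Then there are pairwise disjoint $k$-sets $A_1\prec\dots\prec A_s$ such that the collections $\{A_i,\dots,A_{i+t-1}\}$, for $1\le i\le s-t+1$, all have the same color.
\end{corollary}

\begin{proof}
Color an ordered $t$-tuple by the color of its underlying collection together with the outcomes of its $t-1$ consecutive comparisons under $\prec$. This uses $2^{t-1}r$ colors, so Theorem \ref{thm:paths} gives a monochromatic $s$-path. Consecutive $t$-tuples of the path have the same list of outcomes, and this forces all $s-1$ comparisons along the path to agree. Reverse the path if it is decreasing.
\end{proof}

For example, label the $k$-subsets of $[n]$ by distinct points of the plane, with no three collinear and no two on a vertical line. Order the sets by the first coordinate of their labels, and color a triple according to whether its labels form a cup or a cap. Corollary \ref{cor:es} with $t=3$ shows that if $n-sk$ exceeds a constant depending only on $s$, then some $s$ pairwise disjoint sets have labels in convex position.

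The second application concerns words over a cyclic group. Farah and Solecki \cite{FS} proved a Ramsey theorem of this kind for prime moduli.

\begin{corollary}
\label{cor:orbit}
Let $s\ge 2$. For every $r$-coloring of $\Z_s^n$ there are words $y_0,\dots,y_{s-1}$ of one color, and a set $E\subseteq[n]$ with $|E|\le s(2s-1)r$, such that
$$y_j(i)=y_0(i)-j\qquad\text{for all }j\text{ and all }i\in[n]\setminus E.$$
\end{corollary}

\begin{proof}
A \emph{completion} of $X=(S_0,\dots,S_{s-1})\in\cX_s$ is a word that takes the value $v$ on $S_v$ for each $v$. Let $\varphi(X)$ be the set of colors that appear on no completion of $X$. This map is order-preserving, and $\varphi(X)\ne[r]$ for all $X$.

Apply Theorem \ref{thm:sliding} with $Y=[r]$ and $\varepsilon=1/s$. By (ii), some color appears on a completion of every $X_u$. By (iii), there is $u$ such that $X_u,\dots,X_{u+s-1}$ have at most $s(2s-1)r$ blanks in total. We may take $u=0$. Let $E$ be the union of these sets of blanks, and let $y_j$ be a completion of $X_j$ in the common color.

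Fix $i\notin E$. For $0\le j\le s-1$ there is a unique $v_j\in[j,j+s-1]$ with $i\in S_{v_j}$, and $y_j(i)=v_j-j$. We have $|v_{j+1}-v_j|\le s$, so by (i) the difference $v_{j+1}-v_j$ is $0$ or $s$. Hence $v_j\equiv v_0\pmod s$, and $y_j(i)=y_0(i)-j$.
\end{proof}

We close with two limitations. First, we do not claim that the factor $2s-1$ is optimal. For $p=3$, P\'alv\"olgyi's bound $3\cdot 2^r-2$ is smaller than the bound $5\cdot 2^r$ of Theorem \ref{thm:main}. Second, our method produces paths rather than cliques. It does not decide whether a surplus independent of $k$ forces a monochromatic $K_s$ in every red/blue edge-coloring of $\KG(n,k)$. The corresponding Kneser Ramsey numbers are studied in \cite{Araujo,HMPSZ}.

\end{document}
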